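\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\psd}{rank_{psd}}
\DeclareMathOperator{\sos}{sos}
\DeclareMathOperator{\tr}{tr}

\title{On the size of sparse sums of squares and\\ semidefinite lifts of cyclic polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

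\begin{abstract}
Sums of squares are used throughout optimization to certify that a function is nonnegative. The cost of such a certificate is the dimension of the space of functions being squared. For trigonometric polynomials of degree $d$ that are nonnegative on $N$ equally spaced points, a construction of Fawzi, Saunderson and Parrilo has dimension $O(d\log(N/d))$. We show that this order is optimal for all $N>2d$, among all spaces of functions, symmetric or not. We also show that every semidefinite lift of the associated cyclic polytope has size $\Omega(d\sqrt{\log(N/d)})$, which exceeds the bound from algebraic degree by a factor $\sqrt d$. In particular, lifts of size $O(d)$ exist if and only if $N=O(d)$. Both lower bounds come from one theorem on semidefinite factorizations, whose hypotheses we call polygonal structure and localization. They extend to the integer moment curve and to approximate lifts.
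\end{abstract}

\section{Introduction}
\label{sec:intro}

A polytope with very many facets may be the projection of a small slice of the semidefinite cone. Most known descriptions of this kind, called \emph{semidefinite lifts}, arise by writing every valid inequality as a sum of squares of functions from one fixed space. A basic test case is the \emph{trigonometric cyclic polytope}
\begin{equation}
\label{eq:tc}
C_{N,d}=\conv\bigl\{(\cos\theta,\sin\theta,\dots,\cos d\theta,\sin d\theta)\mid \theta\in\tfrac{2\pi}{N}\Z\bigr\}\subset\R^{2d},\qquad N\ge 2d+1.
\end{equation}
Its valid inequalities are the trigonometric polynomials of degree at most $d$ that are nonnegative on $N$ equally spaced nodes. If nonnegativity is required on the whole circle, the Fej\'er--Riesz theorem gives certificates from a space of dimension $2d+1$. On the nodes alone, \citet{fsp16} found certificates from a space of dimension $O(d\log(N/d))$. We study whether the logarithmic factor is necessary.

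We show that it is. Let $\sos(N,d)$ be the least dimension of a space of real functions on the nodes whose sums of squares certify every valid inequality of $C_{N,d}$. Let $\psd(C_{N,d})$ be the least size of an arbitrary semidefinite lift. We prove that, for absolute constants $c,C>0$ and all $N\ge 2d+1$,
\begin{gather}
c\,d\log(N/d)\le\sos(N,d)\le C\,d\log(N/d),\label{eq:intro-sos}\\
\psd(C_{N,d})\ge c\,d\sqrt{\log(N/d)}.\label{eq:intro-psd}
\end{gather}
The first statement settles the order of the smallest sum-of-squares lift, of the sparsest Fourier certificate, and of the smallest equivariant lift. The second shows that no semidefinite lift of any kind has size linear in $d$ when $N/d\to\infty$. We do not determine the exact order for unrestricted lifts: a factor $\sqrt{\log(N/d)}$ remains between the bounds.

After a review of known bounds, Section~\ref{sec:factorizations} recasts lifts and certificates as matrix factorizations. Section~\ref{sec:main} contains the general lower bound and a converse. In Section~\ref{sec:examples} we apply it to trigonometric and integer cyclic polytopes, and in Section~\ref{sec:approx} to approximate lifts. The lemmas are proved in the appendices.

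\subsection{Notation}

All matrices are real unless stated otherwise. We write $\ip{A}{B}=\tr(AB)$ for symmetric $A,B$, and $A\succeq0$ when $A$ is positive semidefinite. The Frobenius and spectral norms are $\|\cdot\|_F$ and $\|\cdot\|_2$, and $[k]=\{1,\dots,k\}$. For a trigonometric polynomial $p$, we let $\bar p$ be its constant coefficient and $\|p\|_1=\frac1{2\pi}\int_0^{2\pi}|p|$. The letters $c,C$ denote positive constants that may change between occurrences. They are absolute unless they carry a subscript.

\subsection{Bounds on the size of semidefinite lifts}

The case $d=1$ is the regular $N$-gon. Its lifts of size $O(\log N)$ go back to \citet{btn01}. \citet{fsp17} proved that order $\log N$ is necessary for lifts that respect the rotational symmetry. Recently, \citet{bhardwaj26} obtained the same order without symmetry, for all factorizations whose vertex factors have bounded rank. This includes all sum-of-squares lifts. That result bounds the number of vertices with low-rank factors, and $C_{N,d}$ has only $N$ vertices however large $d$ is.

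For general $d$, \citet{fsp16} used chordal covers of Cayley graphs to construct certificates with $O(d\log(N/d))$ Fourier modes when $d$ divides $N$. Taking $N=d^2$, they obtained polytopes with semidefinite lifts of size $O(d\log d)$ whose linear lifts have size $\Omega(d^2)$. Linear lifts of cyclic polytopes on the integer moment curve were constructed by \citet{bfmp15}.

Two general lower bounds apply to unrestricted semidefinite lifts of a polytope $P$:
\begin{enumerate}
\item the dimension bound $\psd(P)\ge\dim P+1$ \citep{grt13};
\item the degree bound $\psd(P)\ge\sqrt{\log_2 v}$, where $v$ is the number of vertices or, by polarity, the number of facets \citep{fs18}.
\end{enumerate}
The polytope $C_{N,d}$ has $\frac{N}{N-d}\binom{N-d}{d}$ facets, so together these give order $d+\sqrt{d\log(N/d)}$. This is linear in $d$ for every $N\le2^d$. Much stronger bounds are known for cut polytopes and their relatives \citep{lrs15}, by methods that rely on the structure of the Boolean cube. To our knowledge, no superlinear lower bound was known for $C_{d^2,d}$, even for sum-of-squares lifts.

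Our proof builds on two known ideas. The first is that the size of a semidefinite factorization is additive over the blocks of a block diagonal matrix \citep{fgprt15,lww17}. We need a version for matrices that are only nearly block diagonal, and we use the standard normalization, found in both papers, in which one family of factors sums to the identity. The second is that a small factorization can accommodate only so many vertices, for algebraic reasons \citep{gpt13,fs18,bhardwaj26}. We need a version of this count that tolerates errors in the entries.

\section{Factorizations of nonnegative polynomials}
\label{sec:factorizations}

Let $\Theta\subset\R/2\pi\Z$ be a finite set of at least $2d+1$ nodes, and let
\[
P_d(\Theta)=\conv\{(\cos\theta,\sin\theta,\dots,\cos d\theta,\sin d\theta)\mid\theta\in\Theta\}.
\]
This polytope has dimension $2d$ and one vertex for each node. We identify its valid inequalities with the cone $\cN_d(\Theta)$ of real trigonometric polynomials of degree at most $d$ that are nonnegative on $\Theta$.

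A \emph{semidefinite lift of size $r$} of a convex set expresses it as a linear image of an affine slice of the cone of $r\times r$ positive semidefinite matrices. The least such $r$ is denoted by $\psd$. It is convenient to describe lifts by factorizations.

\begin{definition}
\label{def:factorization}
Let $\epsilon\ge0$. An \emph{$\epsilon$-factorization} of $\cN_d(\Theta)$ of \emph{size} $r$ and \emph{vertex rank} at most $\rho$ consists of $r\times r$ matrices $A_\theta\succeq0$ and $B_p\succeq0$ such that $\rank A_\theta\le\rho$ and
\[
|\ip{A_\theta}{B_p}-p(\theta)|\le\epsilon\|p\|_1\qquad\text{for all }\theta\in\Theta,\ p\in\cN_d(\Theta).
\]
When $\epsilon=0$, we call it a \emph{factorization}.
\end{definition}

We use the semidefinite form of the theorem of \citet{yannakakis91}, due to \citet{gpt13} and \citet{fmptw15}, in its version for nested polytopes \citep[Section~3]{fgprt15}. Let $P\subseteq P'$ be full-dimensional polytopes. The least size of a lift of a set $Q$ with $P\subseteq Q\subseteq P'$ equals the least $r$ for which there are $r\times r$ matrices $A_v,B_f\succeq0$ with $f(v)=\ip{A_v}{B_f}$, for all vertices $v$ of $P$ and all facet inequalities $f\ge0$ of $P'$. Every affine function that is nonnegative on $P'$ is a nonnegative combination of facet inequalities, so it too has a factor $B_f$. Taking $P'=P$, we see that $\psd(P_d(\Theta))$ is the least size of a factorization of $\cN_d(\Theta)$.

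Sums of squares correspond to vertex rank one. We say that a space $W$ of real functions on $\Theta$ \emph{certifies} $\cN_d(\Theta)$ if each $p\in\cN_d(\Theta)$ agrees on $\Theta$ with a sum of squares of elements of $W$. If $w=(w_1,\dots,w_r)^T$ is a basis of $W$, this means that
\[
p(\theta)=w(\theta)^TB_p\,w(\theta)\qquad\text{for some }B_p\succeq0\text{ and all }\theta\in\Theta.
\]
Thus $A_\theta=w(\theta)w(\theta)^T$ gives a factorization of size $\dim W$ and vertex rank one. No restriction is placed on the degree or the form of the functions in $W$.

\section{Main results}
\label{sec:main}

\subsection{Problem setup}

We first prove a bound that does not mention polynomials. Let $k\ge1$, $m\ge28$ and $\rho\ge1$ be integers. We are given $r\times r$ positive semidefinite matrices
\begin{equation}
\label{eq:array}
A_{b,i}\quad(b\in[k],\ 0\le i\le m),\qquad B_{b,j}\quad(b\in[k],\ j\in[m]),
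\end{equation}
with $\rank A_{b,i}\le\rho$. The inner products $\ip{A_{b',i}}{B_{b,j}}$ form a matrix with $k\times k$ blocks, and we seek a lower bound on $r$.

For intuition, suppose that the off-diagonal blocks vanish and that each diagonal block records the slacks of $m$ edges of a polygon at its vertices. A single block then needs size of order $\sqrt{\log m}$, or $\log m$ when $\rho=1$, and the sizes add over the blocks. This exact situation cannot occur in a cyclic polytope once $(k-1)(m+1)>2d$, because a nonzero polynomial of degree $d$ has at most $2d$ zeros. We therefore allow errors in every block.

\subsection{The main result}

Our two assumptions involve a length $\Delta$ and a tolerance $\eta\ge0$. The first concerns the diagonal blocks.

\begin{assumption}[Polygonal structure]
\label{asu:polygon}
For each $b\in[k]$ there are real numbers $u_0<\dots<u_m$ with $u_i-u_{i-1}\ge1$ and $u_m-u_0\le\Delta$ such that
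\[
|\ip{A_{b,i}}{B_{b,j}}-g_j(u_i)|\le\eta\quad\text{for all }i,j,\qquad\text{where }g_j(u)=(u-u_{j-1})(u-u_j).
\]
\end{assumption}

The numbers $g_j(u_i)$ are slacks of the polygon with vertices $(u_i,u_i^2)$, and they lie in $[0,\Delta^2]$. The second assumption says that the inequalities of one block are nearly tight at all vertices of the other blocks.

\begin{assumption}[Localization]
\label{asu:local}
For all $b\in[k]$ and $j\in[m]$,
\[
\sum_{b'\ne b}\ \sum_{i=0}^m\ip{A_{b',i}}{B_{b,j}}\le\eta.
\]
\end{assumption}

\begin{theorem}
\label{thm:main}
Suppose the matrices \eqref{eq:array} satisfy Assumptions~\ref{asu:polygon} and~\ref{asu:local} with
\begin{equation}
\label{eq:eta}
m\Delta^2\eta\le\frac1{2000}.
\end{equation}
Then
\[
r\ge\frac k2\max\Bigl\{\sqrt h,\ \frac h\rho\Bigr\},\qquad\text{where }h=\log_7\frac{m+1}{28}.
\]
\end{theorem}

Condition \eqref{eq:eta} involves neither $k$, nor $r$, nor the norms of the factors. This is why our applications hold uniformly in $N$ and $d$, including when $N/d$ grows arbitrarily slowly.

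\begin{proof}
We proceed in three steps:
\begin{enumerate}
\item Restrict the factors of one block to a subspace of dimension at most $2r/k$ (Lemma~\ref{lem:restrict}).
\item Check that the restricted factors still approximate the slacks of the polygon.
\item Show that such factors give a real quartic hypersurface with many connected components (Lemma~\ref{lem:count}).
\end{enumerate}

The first step uses only localization.

\begin{lemma}
\label{lem:restrict}
Under Assumption~\ref{asu:local}, there are $b\in[k]$, an integer $s\le 2r/k$, and $s\times s$ matrices $\tilde A_i,\tilde B_j\succeq0$ such that $\rank\tilde A_i\le\rho$ and
\[
\bigl|\ip{\tilde A_i}{\tilde B_j}^{1/2}-\ip{A_{b,i}}{B_{b,j}}^{1/2}\bigr|\le\sqrt{2\eta}\qquad\text{for all }i,j.
\]
\end{lemma}

Fix this block $b$, with its points $u_i$ and quadratics $g_j$. Since $|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$ for $x,y\ge0$, Assumption~\ref{asu:polygon} gives
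\[
\bigl|\ip{\tilde A_i}{\tilde B_j}^{1/2}-g_j(u_i)^{1/2}\bigr|\le(1+\sqrt2)\sqrt\eta\le\tau,\qquad\tau=\tfrac52\sqrt\eta.
\]
We have $g_j(u_i)^{1/2}\le\Delta$, and $\tau\le1\le\Delta$ by \eqref{eq:eta}. Hence
\begin{equation}
\label{eq:delta}
|\ip{\tilde A_i}{\tilde B_j}-g_j(u_i)|\le\tau(2\Delta+\tau)\le\delta,\qquad\delta=\tfrac{15}2\Delta\sqrt\eta.
\end{equation}
By \eqref{eq:eta} again, $m\delta^2\le 225/8000<1/32$.

\begin{lemma}
\label{lem:count}
Let $u_0<\dots<u_m$ have gaps at least $1$, and let $g_j(u)=(u-u_{j-1})(u-u_j)$. Suppose that $s\times s$ matrices $\tilde A_i,\tilde B_j\succeq0$ satisfy $\rank\tilde A_i\le\rho$ and $|\ip{\tilde A_i}{\tilde B_j}-g_j(u_i)|\le\delta$ for all $i,j$. If $m\delta^2\le1/32$, then
\[
m+1\le28\cdot7^{\,s\min\{s,\rho\}}.
\]
\end{lemma}

We apply the lemma to \eqref{eq:delta} and obtain $s\min\{s,\rho\}\ge h$. Thus $s\ge\sqrt h$ and $s\ge h/\rho$. Since $r\ge ks/2$, the theorem follows.
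\end{proof}

\subsection{A converse}
\label{sec:converse}

In the next section we apply Theorem~\ref{thm:main} with $k$ of order $d$ and $m$ a power of $N/d$. For $\rho=1$ the resulting bound is attained. The construction is that of \citet{fsp16}. We repeat it with intervals of unequal length, so that $d$ need not divide $N$.

\begin{theorem}
\label{thm:converse}
Let $N\ge2d+1$ and let $\Theta=\frac{2\pi}N\Z/2\pi\Z$. There is a set $T$ of at most $Cd\log(N/d)$ integers such that every $p\in\cN_d(\Theta)$ agrees on $\Theta$ with a sum $\sum_l|f_l|^2$, where each $f_l$ is a complex linear combination of the functions $e^{\mathrm{i}x\theta}$, $x\in T$.
\end{theorem}

\begin{proof}
If $N<3d$, take $T=\{0,\dots,N-1\}$ and use $p=|\sqrt p\,|^2$ on $\Theta$. Otherwise let $M=\lfloor N/d\rfloor\ge3$. The Hermitian matrix
\[
H_{xy}=\frac1{N^2}\sum_{\theta\in\Theta}p(\theta)e^{-\mathrm{i}(x-y)\theta},\qquad0\le x,y<N,
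\]
is positive semidefinite, and Fourier inversion gives $p(\theta)=\sum_{x,y}H_{xy}e^{\mathrm{i}(x-y)\theta}$ on $\Theta$. Moreover, $H_{xy}=0$ when the distance between $x$ and $y$ modulo $N$ exceeds $d$.

Let $s_a=\lfloor aN/M\rfloor$ and $I_a=\{s_a,\dots,s_{a+1}-1\}$ for $0\le a<M$. Each interval has between $d$ and $2d$ elements. Hence $H$ vanishes on $I_a\times I_{a'}$ unless $a,a'$ are equal or adjacent on the cycle $0,1,\dots,M-1$.

Triangulate this cycle as follows. Start from the pair $(0,M-1)$. For each pair $(a,a')$ with $a'-a\ge2$, put $a''=\lfloor(a+a')/2\rfloor$, add the triangle $\{a,a'',a'\}$, and continue with $(a,a'')$ and $(a'',a')$. At depth $l$, every difference $a'-a$ is the floor or the ceiling of $(M-1)/2^l$. So the set $E$ consisting of $0$ and all these differences has at most $2\log_2M+5$ elements.

Replacing each vertex $a$ of the triangulation by the clique $I_a$ gives a chordal graph whose maximal cliques are the sets $I_a\cup I_{a''}\cup I_{a'}$. A positive semidefinite matrix supported on a chordal graph is a sum of positive semidefinite matrices supported on its cliques \citep{ahmr88}. Hence $p=\sum_l|f_l|^2$ on $\Theta$, where the frequencies of each $f_l$ lie in one such set. Multiplying $f_l$ by $e^{-\mathrm{i}s_a\theta}$ does not change $|f_l|$. Since $s_{a+e}-s_a-\lfloor eN/M\rfloor\in\{0,1\}$, it moves the frequencies into
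\[
T=\bigcup_{e\in E}\bigl(\lfloor eN/M\rfloor+\{0,\dots,2d\}\bigr).
\]
This set has at most $(2d+1)(2\log_2M+5)$ elements.
\end{proof}

\section{Examples}
\label{sec:examples}

We now verify the two assumptions for cyclic polytopes. The nodes need only be evenly spaced up to a constant factor.

\begin{definition}
\label{def:regular}
A set of $N$ nodes $\theta_1<\dots<\theta_N<\theta_1+2\pi$ is \emph{regular} if
\[
\frac1N\le\theta_{t+1}-\theta_t\le\frac7N\qquad\text{for }1\le t<N.
\]
\end{definition}

The blocks will be short runs of consecutive nodes, placed at distance of order $1/d$ from one another. To each pair of adjacent nodes in a block we attach the polynomial of degree one that is negative only between them. We then multiply it by a squared Fej\'er kernel, which is close to $1$ on that block and has a zero of order four next to every other block. The next lemma records the outcome.

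\begin{lemma}
\label{lem:blocks}
Let $\Theta$ be a regular set of $N$ nodes, and put $n=\lceil d/2\rceil$ and $R=N/n$. Let $m$ be an integer with $28\le m\le R/56$. Any $\epsilon$-factorization of $\cN_d(\Theta)$ contains, up to positive scalar multiples, matrices \eqref{eq:array} that satisfy Assumptions~\ref{asu:polygon} and~\ref{asu:local} with
\[
k=\lceil n/30\rceil,\qquad\Delta=14m,\qquad\eta=1280\,mR^2\bigl((14m/R)^4+\epsilon\bigr).
\]
\end{lemma}

\begin{corollary}
\label{cor:regular}
Let $\Theta$ be a regular set of $N\ge2d+1$ nodes. Every factorization of $\cN_d(\Theta)$ of size $r$ and vertex rank at most $\rho$ satisfies
\[
r\ge c\,d\max\Bigl\{\sqrt{\log(N/d)},\ \frac{\log(N/d)}{\rho}\Bigr\}.
\]
\end{corollary}

\begin{proof}
Take $\epsilon=0$ and $m=\lfloor R^{1/5}\rfloor$ in Lemma~\ref{lem:blocks}, and note that $R\ge N/d$. Then
\[
m\Delta^2\eta\le Cm^8R^{-2}\le CR^{-2/5}.
\]
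So there is an absolute constant $C_0$ such that, whenever $N/d\ge C_0$, we have $28\le m\le R/56$, condition \eqref{eq:eta} holds, and $h\ge c\log R$. Since $k\ge d/60$, Theorem~\ref{thm:main} gives the claim. When $N/d<C_0$, the dimension bound $r\ge\psd(P_d(\Theta))\ge2d+1$ gives the claim after we decrease $c$.
\end{proof}

\subsection{Sparse sums of squares on cyclic groups}

Let $\Theta=\frac{2\pi}N\Z/2\pi\Z$. This set is regular, and $P_d(\Theta)=C_{N,d}$. We call a factorization \emph{equivariant} if there is a matrix $G$ with $G^N=I$ such that $A_{2\pi t/N}=G^tA_0(G^t)^T$ for all $t$. These are the factorizations obtained from lifts on which rotation acts by a congruence.

\begin{corollary}
\label{cor:sos}
Uniformly over $d\ge1$ and $N\ge2d+1$, each of the following quantities has order $d\log(N/d)$:
\begin{enumerate}
\item the least dimension $\sos(N,d)$ of a space that certifies $\cN_d(\Theta)$;
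\item the least cardinality of a set $T$ of frequencies as in Theorem~\ref{thm:converse};
\item the least size of an equivariant factorization of $\cN_d(\Theta)$, of any vertex rank.
\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{cor:regular} with $\rho=1$ bounds the first quantity from below, and Theorem~\ref{thm:converse} bounds the second from above. It remains to show that the first is at most the third, and that the third is at most twice the second.

Given $T$, let $w(\theta)\in\R^{2|T|}$ list the pairs $(\cos x\theta,\sin x\theta)$, $x\in T$. Each $|f_l|^2$ is a sum of two squares from the span of these functions. Hence $A_\theta=w(\theta)w(\theta)^T$ gives a factorization of size $2|T|$. It is equivariant, with $G$ a direct sum of plane rotations.

Given an equivariant factorization of size $r$, write $A_0=VV^T$ and $B_p=U_pU_p^T$. Then
\[
p(2\pi t/N)=\|U_p^TG^tV\|_F^2,\qquad0\le t<N.
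\]
By the Cayley--Hamilton theorem, $G^t=\sum_{l=0}^{r-1}w_l(t)G^l$ for some real functions $w_0,\dots,w_{r-1}$. Every entry of $U_p^TG^tV$ is a linear combination of these functions, so their span certifies $\cN_d(\Theta)$.
\end{proof}

\subsection{Unrestricted lifts of cyclic polytopes}

The first term in Corollary~\ref{cor:regular} does not depend on $\rho$, so it applies to every lift.

\begin{corollary}
\label{cor:psd}
For all $N\ge2d+1$,
\[
c\,d\sqrt{\log(N/d)}\le\psd(C_{N,d})\le C\,d\log(N/d).
\]
In particular, a family of polytopes $C_{N,d}$ has semidefinite lifts of size $O(d)$ if and only if $N=O(d)$.
\end{corollary}

\begin{proof}
The lower bound is Corollary~\ref{cor:regular}. The upper bound follows from Corollary~\ref{cor:sos}, since $\psd(C_{N,d})\le\sos(N,d)$.
\end{proof}

For the polytopes $C_{d^2,d}$ of \citet{fsp16}, the lower bound is $\Omega(d\sqrt{\log d})$. For $N=2^d$ it is $\Omega(d^{3/2})$. The dimension and degree bounds give only $\Omega(d)$ in both cases.

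The lower bounds also hold for the classical cyclic polytope
\[
C'_{N,d}=\conv\{(t,t^2,\dots,t^{2d})\mid t\in[N]\}.
\]

\begin{corollary}
\label{cor:integer}
For all $N\ge2d+1$, we have $\psd(C'_{N,d})\ge c\,d\sqrt{\log(N/d)}$. Further, suppose that $W\subseteq\R^{[N]}$ is a subspace such that every polynomial of degree at most $2d$ that is nonnegative on $[N]$ agrees there with a sum of squares from $W$. Then $\dim W\ge c\,d\log(N/d)$.
\end{corollary}

\begin{proof}
Let $\theta_t=2\arctan(t/N)$ for $t\in[N]$. The derivative of this expression in $t$ lies in $[1/N,2/N]$, so $\Theta=\{\theta_t\}$ is regular. By the half-angle formulas, for each $p\in\cN_d(\Theta)$ the function
\[
f(t)=(1+t^2/N^2)^d\,p\bigl(2\arctan(t/N)\bigr)
\]
is a polynomial of degree at most $2d$, and it is nonnegative on $[N]$. A lift of $C'_{N,d}$, or a space $W$, gives matrices $A_t,B_f\succeq0$ with $f(t)=\ip{A_t}{B_f}$; in the second case $\rank A_t\le1$. Dividing $A_t$ by $(1+t^2/N^2)^d$ gives a factorization of $\cN_d(\Theta)$ of the same size and vertex rank. Now apply Corollary~\ref{cor:regular}.
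\end{proof}

\section{Approximate lifts}
\label{sec:approx}

In applications one may be content with a convex set that is close to the polytope. Since Theorem~\ref{thm:main} tolerates errors, this brings no saving once the accuracy is slightly finer than $(d/N)^2$.

\begin{corollary}
\label{cor:approx}
For every $\gamma\in(0,1]$ there are $c_\gamma,C_\gamma>0$ such that the following hold whenever $N\ge C_\gamma d$ and $0\le\epsilon\le(d/N)^{2+\gamma}$. Let $\Theta=\frac{2\pi}N\Z/2\pi\Z$.
\begin{enumerate}
\item Every convex set $Q$ with $C_{N,d}\subseteq Q\subseteq(1+\epsilon)C_{N,d}$ has $\psd(Q)\ge c_\gamma d\sqrt{\log(N/d)}$.
\item If $p+\epsilon\bar p$ agrees on $\Theta$ with a sum of squares from $W$ for every $p\in\cN_d(\Theta)$, then $\dim W\ge c_\gamma d\log(N/d)$.
\end{enumerate}
\end{corollary}

\begin{proof}
View $p\in\cN_d(\Theta)$ as an affine function on $\R^{2d}$, whose value at the origin is $\bar p$. For $y\in C_{N,d}$,
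\[
p((1+\epsilon)y)+\epsilon\bar p=(1+\epsilon)p(y)\ge0.
\]
So $p+\epsilon\bar p$ is nonnegative on $(1+\epsilon)C_{N,d}$. By the theorem quoted in Section~\ref{sec:factorizations}, a lift of $Q$ gives matrices of the same size with $\ip{A_\theta}{B_p}=p(\theta)+\epsilon\bar p$. A space $W$ as in the second statement gives such matrices of size $\dim W$ with $\rank A_\theta\le1$. Since $|\bar p|\le\|p\|_1$, we have an $\epsilon$-factorization in both cases.

Apply Lemma~\ref{lem:blocks} with $m=\lfloor R^{\gamma/5}\rfloor$. We have $d/N\le2/R$, so $\epsilon\le8R^{-2-\gamma}$ and
\[
m\Delta^2\eta\le C(m^8R^{-2}+m^4R^2\epsilon)\le C(R^{-2/5}+R^{-\gamma/5}).
\]
If $C_\gamma$ is large enough, then $28\le m\le R/56$, condition \eqref{eq:eta} holds, and $h\ge c_\gamma\log R\ge c_\gamma\log(N/d)$. Theorem~\ref{thm:main} gives both statements.
\end{proof}

The exponent $2+\gamma$ cannot be replaced by any number less than $2$. To see this, fix $d$ and let $p\in\cN_d(\Theta)$. Its Fourier coefficients can be computed by averaging over the nodes, so each has modulus at most $\bar p$. Hence $|p''|\le(2d+1)d^2\bar p$. A minimizer of $p$ on the circle is within $\pi/N$ of a node, and Taylor's theorem gives
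\[
\min p\ge-5(2d+1)(d/N)^2\,\bar p.
\]
Thus for $\epsilon=5(2d+1)(d/N)^2$ the polynomial $p+\epsilon\bar p$ is nonnegative on the circle. The Fej\'er--Riesz theorem then provides certificates from a space of dimension $2d+1$, for every $N$.

\section{Conclusion}

We determined, up to an absolute constant, the dimension needed to certify by sums of squares all nonnegative functions of degree $d$ on the cyclic group of order $N$. The answer is $d\log(N/d)$, so the Fourier certificates of \citet{fsp16} cannot be improved in order by any other choice of functions.

The argument finds order $d$ nearly independent polygons inside a cyclic polytope and shows that their costs add. For unrestricted lifts it gives $d\sqrt{\log(N/d)}$, which identifies when lifts of linear size exist. The exact order of $\psd(C_{N,d})$ is not determined here.

\appendix

\section{Proofs of lemmas in Section~\ref{sec:main}}

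\begin{proof}[Proof of Lemma~\ref{lem:restrict}]
Let $S_b=\sum_iA_{b,i}$ and $S=\sum_bS_b$. If $S=0$, take $s=0$. Otherwise write $S=JJ^T$, where $J\in\R^{r\times r'}$ has full column rank. The range of each $A_{b,i}$ lies in that of $J$, so $A_{b,i}=JA'_{b,i}J^T$ for a unique $A'_{b,i}\succeq0$, which has the same rank. Replacing $A_{b,i}$ by $A'_{b,i}$ and $B_{b,j}$ by $J^TB_{b,j}J$ preserves all inner products. We may therefore assume that
\[
\sum_{b=1}^kS_b=I_{r'},\qquad r'\le r.
\]

Choose $b$ with $\tr S_b\le r/k$. Let $\Pi$ be the orthogonal projector onto the span of the eigenvectors of $S_b$ with eigenvalue at least $1/2$. Its rank $s$ is at most $2\tr S_b\le2r/k$. The eigenvalues of $S_b$ lie in $[0,1]$, so
\[
I-\Pi\preceq2(I-S_b)=2\sum_{b'\ne b}S_{b'}.
\]
Write $A_{b,i}=V_iV_i^T$ and $B_{b,j}=U_jU_j^T$. By localization,
\[
\|(I-\Pi)U_j\|_F^2=\ip{I-\Pi}{B_{b,j}}\le2\eta.
\]
Also $\|V_i\|_2\le1$, because $A_{b,i}\preceq I$. Hence
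\begin{equation}
\label{eq:triangle}
\bigl|\|U_j^TV_i\|_F-\|U_j^T\Pi V_i\|_F\bigr|\le\|U_j^T(I-\Pi)V_i\|_F\le\sqrt{2\eta}.
\end{equation}
Write $\Pi=OO^T$, where $O$ has $s$ orthonormal columns, and set $\tilde A_i=O^TA_{b,i}O$ and $\tilde B_j=O^TB_{b,j}O$. Then $\rank\tilde A_i\le\rho$. Since
\[
\|U_j^TV_i\|_F^2=\ip{A_{b,i}}{B_{b,j}},\qquad\|U_j^T\Pi V_i\|_F^2=\ip{\tilde A_i}{\tilde B_j},
\]
inequality \eqref{eq:triangle} is the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
We use the bound of \citet[Theorem~2]{milnor64}: the zero set of a polynomial of degree at most $D$ on $\R^\nu$ has at most $D(2D-1)^{\nu-1}$ connected components.

Let $\rho'=\min\{s,\rho\}$. For $V\in\R^{s\times\rho'}$ and $u\in\R$, define
\[
F(V,u)=\sum_{j=1}^m\bigl(\ip{VV^T}{\tilde B_j}-g_j(u)\bigr)^2,
\]
and let
\[
Z=\bigl\{(V,u,z)\in\R^{s\times\rho'}\times\R\times\R\mid F(V,u)+z^2=\tfrac1{32}\bigr\}.
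\]
This is the zero set of a quartic in $s\rho'+2$ variables. It therefore has at most $4\cdot7^{s\rho'+1}=28\cdot7^{s\rho'}$ connected components.

Write $\tilde A_i=V_iV_i^T$ with $V_i\in\R^{s\times\rho'}$. Then $F(V_i,u_i)\le m\delta^2\le1/32$. So for each $i$, the set $Z$ contains a point whose $u$-coordinate is $u_i$.

On the other hand, let $u=(u_{j-1}+u_j)/2$. Then $g_j(u)\le-1/4$, whereas $\ip{VV^T}{\tilde B_j}\ge0$ for every $V$. Hence $F(V,u)\ge1/16$, and no point of $Z$ has this $u$-coordinate. The $m+1$ points found above are thus in distinct components of $Z$.
\end{proof}

\section{Proof of the lemma in Section~\ref{sec:examples}}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Put $w=14m/N$. By the assumption on $m$,
\begin{equation}
\label{eq:w}
w\le nw=14m/R\le1/4.
\end{equation}

\emph{The blocks.} For $b\in[k]$, let $\phi_b=\theta_1+2\pi(b-1)/n$. Since $k-1<n/30$, we have $0\le\phi_b-\theta_1<0.21$. Regularity gives $\theta_N-\theta_1\ge1/2$, so $[\phi_b,\phi_b+w]\subset[\theta_1,\theta_N]$. The gaps between nodes are at most $7/N$, and $7(m+1)/N\le w$. Hence this interval contains $m+1$ consecutive nodes $\theta_{b,0}<\dots<\theta_{b,m}$.

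\emph{The polynomials.} Let
\[
K(x)=\frac{\sin(nx/2)}{n\sin(x/2)},
\]
extended by continuity. Then $|K|\le1$, and $nK^2$ is the Fej\'er kernel, a trigonometric polynomial of degree $n-1$ with mean one. Define
\[
p_{b,j}(\theta)=K(\theta-\phi_b)^4\,\sin\frac{\theta-\theta_{b,j-1}}2\,\sin\frac{\theta-\theta_{b,j}}2.
\]
The product of the two sines is a trigonometric polynomial of degree one. It is negative only on the open arc between $\theta_{b,j-1}$ and $\theta_{b,j}$, which contains no node. The degree of $p_{b,j}$ is at most $2(n-1)+1\le d$. Thus $p_{b,j}\in\cN_d(\Theta)$.

For any $\zeta\in[\phi_b,\phi_b+w]$ and any $\theta$, writing $x=\theta-\phi_b$, we have
\[
\Bigl|K(x)\sin\frac{\theta-\zeta}2\Bigr|\le|K(x)\sin(x/2)|+\frac w2\le\frac2n.
\]
Hence $|p_{b,j}(\theta)|\le4K(x)^2/n^2$, and so
\begin{equation}
\label{eq:l1}
\|p_{b,j}\|_1\le4/n^3.
\end{equation}

\emph{Polygonal structure.} Fix $b$, and let $x_i=\theta_{b,i}-\phi_b\in[0,w]$ and $u_i=2N\tan(x_i/2)$. On $[0,1/4]$, the derivative of $2N\tan(x/2)$ lies in $[N,2N]$. So $1\le u_i-u_{i-1}\le14$ and $u_m-u_0\le14m=\Delta$. From the identity
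\[
\sin\frac{x_i-x_j}2=\cos\frac{x_i}2\,\cos\frac{x_j}2\cdot\frac{u_i-u_j}{2N}
\]
we obtain
\begin{equation}
\label{eq:scaling}
\alpha_{b,i}\,\beta_{b,j}\,p_{b,j}(\theta_{b,i})=(u_i-u_{j-1})(u_i-u_j),
\end{equation}
where
\[
\alpha_{b,i}=\frac1{K(x_i)^4\cos^2(x_i/2)},\qquad\beta_{b,j}=\frac{4N^2}{\cos(x_{j-1}/2)\cos(x_j/2)}.
\]
By \eqref{eq:w}, we have $\cos(x_i/2)\ge0.99$ and $K(x_i)\ge1-(nx_i/2)^2/6\ge0.99$. Hence $0<\alpha_{b,i}\le2$ and $0<\beta_{b,j}\le5N^2$. From the given $\epsilon$-factorization, set
\[
A_{b,i}=\alpha_{b,i}A_{\theta_{b,i}},\qquad B_{b,j}=\beta_{b,j}B_{p_{b,j}}.
\]
By \eqref{eq:l1} and \eqref{eq:scaling},
\[
|\ip{A_{b,i}}{B_{b,j}}-g_j(u_i)|\le10N^2\cdot4\epsilon/n^3\le40R^2\epsilon\le\eta.
\]
This is Assumption~\ref{asu:polygon}.

\emph{Localization.} Let $\theta$ be a node of a block $b'\ne b$, and put $l=|b-b'|$ and $x=\theta-\phi_b$. Since $n(\phi_{b'}-\phi_b)/2$ is a multiple of $\pi$,
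\[
|\sin(nx/2)|=|\sin(n(\theta-\phi_{b'})/2)|\le nw.
\]
We also have $(2\pi-1)l/n\le|x|\le\pi$, so $n|\sin(x/2)|\ge n|x|/\pi\ge l$. Thus $|K(x)|\le nw/l$. Every node of block $b$ is within $2\pi l/n+w\le8l/n$ of $\theta$, so each sine in $p_{b,j}(\theta)$ has modulus at most $4l/n$. It follows that
\[
p_{b,j}(\theta)\le\frac{16(nw)^4}{n^2l^2}.
\]
Each value of $l$ occurs for at most two blocks $b'$, each block has $m+1\le2m$ nodes, and $\sum_{l\ge1}l^{-2}\le2$. Hence
\[
\sum_{b'\ne b}\sum_{i=0}^mp_{b,j}(\theta_{b',i})\le\frac{128\,m(nw)^4}{n^2}.
\]
The sum has at most $2mn$ terms. By \eqref{eq:l1}, the error of the $\epsilon$-factorization in each term is at most $4\epsilon/n^3$. Including the scalar factors, we conclude that
\[
\sum_{b'\ne b}\sum_{i=0}^m\ip{A_{b',i}}{B_{b,j}}\le10N^2\cdot\frac{128\,m(nw)^4+8m\epsilon}{n^2}\le1280\,mR^2\bigl((14m/R)^4+\epsilon\bigr)=\eta.
\]
This is Assumption~\ref{asu:local}.
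\end{proof}

\end{document}
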